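\documentclass[3p]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ex}{\mathrm{e}}

\begin{document}
\begin{frontmatter}

\title{A short proof of the classification of a class of third order equations
describing spherical or pseudospherical surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Catalano Ferraioli and Castro Silva classified the equations
\[
\nu\,z_t-\lambda\,z_{xxt}=A(z,z_x,z_{xx})\,z_{xxx}+B(z,z_x,z_{xx})
\]
that describe spherical or pseudospherical surfaces, under two assumptions on
the $dx$-coefficients of the associated $1$-forms. Their result consists of
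eleven normal forms. We give a short proof which treats all values of $\nu$ and
$\lambda$, and both directions of the classification, at the same time. Six of
the normal forms are instances of one formula, obtained by differentiating a
basis of the Lie algebra. The other five follow from the fact that the total
derivative raises the order of a function by one. The proof also supplies a
subfamily missing from the original list and corrects three nondegeneracy
conditions.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A differential equation for $z(x,t)$ describes pseudospherical surfaces
(\textbf{pss}) or spherical surfaces (\textbf{ss}) when it says that a metric
built from $z$ and its derivatives has Gaussian curvature $-1$ or $+1$. The
first notion is due to Chern and Tenenblat \cite{CT}, who were following up
Sasaki's work on soliton equations \cite{Sas}, and the second to Ding and
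Tenenblat \cite{DT}. Many later papers determine all such equations of a
prescribed shape. See \cite{RT,ST,GKSW} for third order equations and
\cite{GKS} for systems.

Catalano Ferraioli and Castro Silva \cite{CS} did this for the equations
\begin{equation}\label{eq}
\nu\,z_t-\lambda\,z_{xxt}=A(z,z_x,z_{xx})\,z_{xxx}+B(z,z_x,z_{xx}),
\qquad \nu^2+\lambda^2\neq0,\quad A^2+B^2\neq0 .
\end{equation}
After division by a constant, such an equation lies in one of two classes:
\begin{description}
\item[(a)] $\nu=1$ and $\lambda\in\mathbb R$;
\item[(b)] $\nu=0$ and $\lambda=-1$.
\end{description}
Their hypotheses on the associated $1$-forms $\omega_i=f_{i1}dx+f_{i2}dt$ are:
\begin{description}
\item[(i)] $f_{11}$ equals a constant $\eta$;
\item[(ii)] $f_{21}$ and $f_{31}$ are affine functions of $z$ and $z_{xx}$.
\end{description}
The answer is given in Theorems 3.1--3.6 of \cite{CS}. The proof there takes the
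two classes in turn, works in components, branches into sixteen cases, and
leaves the converse implications as computations. We know of no other proof.

We prove the whole classification, with the associated $1$-forms, in four cases.
Put $u=\nu z-\lambda z_{xx}$. The hypotheses force
$X=(f_{11},f_{21},f_{31})$ to have the form $up+q$, with $p,q$ constant vectors
of $\mathfrak{sl}(2,\mathbb R)$ or $\mathfrak{su}(2)$. If $p$, $q$ and $[p,q]$
are independent, we expand $T=(f_{12},f_{22},f_{32})$ in the basis $X,[p,q],p$,
and the structure equations become three scalar relations that can be solved at
once. Otherwise they contain a linear equation whose solutions are found by
counting derivatives. Every step is reversible, so the converse needs no
separate check. The statements printed in \cite{CS} require a few amendments,
listed in Remark \ref{rem:amend}, and we prove the amended statements.

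The method comes from the theory of zero-curvature representations. Equation
\eqref{char} below is the characteristic form of Marvan \cite{M} and Sakovich
\cite{S1}. Solving it by expanding $T$ in $p$ and its covariant derivatives is
Sakovich's cyclic basis method. For $u=z$ and particular choices of $X$, he
obtained in this way the operators that appear in Corollary \ref{cor}(I), see
\cite{S3}, and in Theorem \ref{thm2}(II) and (III), see
\cite[Sections 3 and 4]{S2}. Our variation is to take $X$ itself as the third
basis vector, so that one computation covers all generic pairs $p,q$, and to
combine this with Lemma \ref{lem:order}. The normal forms are those of
\cite{CS}, where a joint formula for the two classes in Theorem \ref{thm2}(III)
also appears (Example 3.12 there). Our proofs do not rely on any result of these
papers.

Section \ref{sec2} fixes conventions and notation. Section \ref{sec3} states the
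results, matches them with \cite{CS} and gives examples. Section \ref{sec4}
contains the proofs.

\section{Preliminaries}\label{sec2}

An equation describes \textbf{pss} ($\delta=1$) or \textbf{ss} ($\delta=-1$) if
it is equivalent to the structure equations
\begin{equation}\label{str}
d\omega_1=\omega_3\wedge\omega_2,\qquad
d\omega_2=\omega_1\wedge\omega_3,\qquad
d\omega_3=\delta\,\omega_1\wedge\omega_2
\end{equation}
for some $1$-forms $\omega_i=f_{i1}dx+f_{i2}dt$ that are nondegenerate, that is,
\[
W:=f_{11}f_{22}-f_{12}f_{21}\neq0 .
\]

We write $z_0=z$ and $z_j=\partial_x^jz$. As in \cite{CS}, the $f_{ij}$ are
smooth functions of finitely many $z_j$, and equivalence is meant without
differential consequences: the equation and \eqref{str} define the same subset
of the jet space. All statements are local. Functions are defined on a small
open box in the variables $z_j$, and for a function ``$\neq0$'' means that it
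does not vanish identically. A function has \emph{order at most $j$} if it
depends only on $z_0,\dots,z_j$. The total $x$-derivative is
$D=\sum_j z_{j+1}\,\partial/\partial z_j$. A \emph{linear change} is a rescaling
of $x$, $t$ and $z$, combined with a translation of $z$. The classification of
\cite{CS} is stated up to linear changes.

For $Y,Z\in\mathbb R^3$ put
\[
[Y,Z]=\bigl(Y_3Z_2-Y_2Z_3,\;Y_1Z_3-Y_3Z_1,\;\delta(Y_1Z_2-Y_2Z_1)\bigr),\qquad
\ip YZ=Y_3Z_3-\delta(Y_1Z_1+Y_2Z_2).
\]
This is $\mathfrak{sl}(2,\mathbb R)$ for $\delta=1$ and $\mathfrak{su}(2)$ for
$\delta=-1$, written as a vector product. The usual identities, which can be
checked on the standard basis, are
\begin{equation}\label{id}
\ip{[Y,Z]}{V}=\delta\det(Y,Z,V),\qquad [Y,[Z,V]]=\ip YV\,Z-\ip YZ\,V .
\end{equation}
With $X=(f_{11},f_{21},f_{31})$ and $T=(f_{12},f_{22},f_{32})$, the equations
\eqref{str} read
\begin{equation}\label{zcr}
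D_tX=\nabla T,\qquad\text{where}\quad \nabla Y:=DY-[X,Y].
\end{equation}

\section{Main results and some examples}\label{sec3}

We write \eqref{eq} as $u_t=F$, with $u=\nu z-\lambda z_2$ and $F=Az_3+B$. The
standing assumption $F\neq0$ will not be repeated. By Lemma \ref{lem:red},
conditions \textbf{(i-ii)} force
\begin{equation}\label{X}
X=u\,p+q,\qquad p=(0,p_2,p_3)\neq0,\qquad q=(\eta,q_2,q_3),
\end{equation}
with $p$ and $q$ constant. We put
\[
\kappa=\ip pp,\qquad k=\ip pq,\qquad \Delta=\kappa\ip qq-k^2,
\]
\[
e_1=(1,0,0),\qquad p^*=[e_1,p]=(0,p_3,\delta p_2).
\]
The three theorems that \cite{CS} gives for each class correspond to $\kappa=0$,
to $\kappa\neq0=\eta$, and to $\kappa\eta\neq0$. We divide according to $\Delta$
instead. Throughout, $m$ is a real constant, \emph{equal to $0$ in class}
\textbf{(a)}, and $v=u+m$.

\subsection{Equations with $\Delta\neq0$}

In this case $(\kappa,k)\neq(0,0)$, so the function
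\[
I=\tfrac12\kappa\,(\nu z^2-\lambda z_1^2)+kz
\]
is not constant. We work near a point where $dI\neq0$, which excludes at most a
line of the $(z,z_1)$-plane.

\begin{thm}\label{thm1}
An equation \eqref{eq} describes \textbf{pss} or \textbf{ss}, with $f_{ij}$
satisfying \textbf{(i-ii)} and $\Delta\neq0$, if and only if it has the form
\begin{equation}\label{main}
u_t=D^2g+\ip XX\,g+h\,Du,\qquad\text{with}\qquad T=h\,X-g\,[p,q]+(Dg)\,p,
\end{equation}
where $X$ is given by \eqref{X}, $h=h(I)$, $g=z_1h'(I)$ and $h'\neq0$. When
$\nu=p_3=q_2=0$, the condition $h'\neq0$ is replaced by the stronger one that
$f_{32}$ is not constant.
\end{thm}

On the excluded line, the proof still gives \eqref{main}, with $h(z,z_1)$ and
$g(z,z_1)$ related by $z_1\,dh=g\,dI$.

\begin{cor}\label{cor}
Up to linear changes, the equations of Theorem \ref{thm1} and their $1$-forms
are the following, subject to the same nondegeneracy condition.

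\medskip\noindent\textbf{(I)} If $\kappa=0$, then $\delta=1$ and
\[
u_t=\mp D^3h-D(vh)-u\,Dh,
\]
\[
X=\frac{u}{q_3\mp q_2}\,(0,1,\pm1)+q,\qquad
T=-hX\mp(Dh)\,e_1-(\eta Dh\pm D^2h)\,p,
\]
where $h=h(z)$, $q_3\mp q_2\neq0$ and $\ip qq=\pm m$.

\medskip\noindent\textbf{(II)} If $\kappa\neq0$, put $\gamma=1/\kappa$. Then
\[
u_t=D^2g+D(vh)-\delta Eg/\gamma,
\]
\[
X=v\,p+\eta\,e_1-r\,p^*,\qquad
T=(Dg+vh)\,p+(\eta h+rg/\gamma)\,e_1+(\eta g-rh)\,p^*,
\]
where $r\in\mathbb R$ and $E:=\gamma\eta^2+r^2\neq0$. In class \textbf{(a)},
$h=h(\lambda z_1^2-z^2)$ and $g=-2\gamma z_1h'$. In class \textbf{(b)},
$h=h(z_1^2+2mz)$ and $g=2\gamma z_1h'$.
\end{cor}

\subsection{Equations with $\Delta=0$}

\begin{thm}\label{thm2}
An equation \eqref{eq} describes \textbf{pss} or \textbf{ss}, with $f_{ij}$
satisfying \textbf{(i-ii)} and $\Delta=0$, if and only if, up to linear changes,
it is one of the following. Here $\psi=\psi(z,z_1,z_2)$ and
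$\varphi=\varphi(z,z_1)$.

\medskip\noindent\textbf{(I)} If $\kappa=0$, then $\delta=1$ and
\[
u_t=D\psi+a\psi+(b+sz_1)\,v,
\]
\[
\omega_1=\mp\bigl(a\,dx-(b+sz_1)\,dt\bigr),\qquad
\omega_2=v\,dx+\psi\,dt,\qquad
\omega_3=\pm(\omega_2-s\,dt),
\]
where $a\in\{0,1\}$, $b,s\in\mathbb R$, $as=\nu s=ms=0$ and
$a\psi+(b+sz_1)v\neq0$. By rescaling $t$ one can also take $b\in\{0,1\}$.

\medskip\noindent\textbf{(II)} If $\kappa\neq0$ and $\eta=0$, then the equation
is in class \textbf{(b)} and
\[
z_{2t}=D\psi,
\]
\[
\omega_1=-\phi'\,dt,\qquad
\omega_2=z_2\,dx+(\psi+\rho\phi)\,dt,\qquad
\omega_3=\rho z_2\,dx+(\rho\psi+\delta\phi)\,dt,
\]
where $\rho\in\mathbb R$, $\rho^2\neq\delta$, and $\phi(z_1)\neq0$ solves
$\phi''=(\delta-\rho^2)\phi$.

\medskip\noindent\textbf{(III)} If $\kappa\eta\neq0$, then $\delta=1$ and, with
$\theta=\varphi-c\,\eta^{-2}\ex^{-z_1}$,
\[
u_t=D^2\theta-D(v\varphi)+c\,\ex^{-z_1},
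\]
\begin{align*}
\omega_1&=\eta\,(dx-\varphi\,dt),\\
\omega_2&=\bigl(-\rho v\pm\eta\sqrt{\rho^2-1}\bigr)(dx-\theta\,dt)-\rho\,D\varphi\,dt,\\
\omega_3&=\bigl(\mp\sqrt{\rho^2-1}\,v+\eta\rho\bigr)(dx-\theta\,dt)
\mp\sqrt{\rho^2-1}\,D\varphi\,dt,
\end{align*}
where $\rho,c\in\mathbb R$, $\rho^2\geq1$, $\nu c=mc=0$, and either $\theta$ is
not constant or $c(\rho^2-1)\neq0$.
\end{thm}

\subsection{The eleven normal forms}

The table lists the substitutions that turn our formulas into those of
\cite{CS}. Symbols on the right of an arrow are the ones used there.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llll}
\hline
Theorem of \cite{CS} & Class & Here & Substitution\\
\hline
3.1(I) & (a) & Theorem \ref{thm2}(I) & none ($s=0$)\\
3.1(II) & (a) & Corollary \ref{cor}(I) & $q_3\mp q_2\to\alpha$, \ $q_3\pm q_2\to\eta^2/\alpha$\\
3.2 & (a) & Corollary \ref{cor}(II), $\eta=0$ & $h\to-\varphi$, \ $r\to-r$\\
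3.3(I) & (a) & Theorem \ref{thm2}(III) & none ($c=0$)\\
3.3(II) & (a) & Corollary \ref{cor}(II), $\eta\neq0$ & $h\to\ell/(\gamma\eta^2+r^2)$\\
3.4(I), $a=0$ & (b) & Theorem \ref{thm2}(I) & $(m,s,b)\to(\alpha,\pm m,\pm n)$,\\
 & & & $\psi\to\psi\mp(\frac m2z_1^2+nz_1)$\\
3.4(I), $a=1$ & (b) & Theorem \ref{thm2}(I) & $m\to\alpha$, \ $\psi\to\psi-\alpha b$\\
3.4(II) & (b) & Corollary \ref{cor}(I) & $q\to(\eta,\beta,\alpha)$\\
3.5(I) & (b) & Theorem \ref{thm2}(II) & $\rho\to\pm r$\\
3.5(II) & (b) & Corollary \ref{cor}(II), $\eta=0$ & $h\to-\varphi$\\
3.6(I) & (b) & Theorem \ref{thm2}(III), $m=0$ & $c\to r$\\
3.6(II) & (b) & Corollary \ref{cor}(II), $\eta\neq0$ & $h\to\ell/(\gamma\eta^2+r^2)$\\
\hline
\end{tabular}
\end{center}

In the rows that use Corollary \ref{cor}(II), one writes
$p=\gamma^{-1}(0,\sigma,\pm\sqrt{\gamma+\delta\sigma^2})$ with
$\sigma=\gamma p_2$, which is called $\mu$ in class \textbf{(b)}. For
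$\eta\neq0$, the function $Dg+vh$ appears in \cite{CS} as
$\eta^{-1}\bigl(D(\eta g-rh)+v(\eta h+rg/\gamma)\bigr)$. The two expressions
agree because $Dh=vg/\gamma$. In 3.4(I) with $a=1$, the constants $m,n$ of
\cite{CS} do not enter the $1$-forms and are to be read as zero.

\begin{rem}\label{rem:amend}
Our statements differ from the printed ones in four places, all in class
\textbf{(b)}. We refer to the arXiv text of \cite{CS} and have not examined the
journal version.
\begin{enumerate}
\item Theorem 3.6 omits the subfamily $c=0$, $m\neq0$ of Theorem
\ref{thm2}(III); see Example \ref{ex:new}. Its $1$-forms have $\Delta=0$ and
$k\neq0$, while $k=0$ in 3.6(I) and $\Delta\neq0$ in 3.6(II). In class
\textbf{(b)}, linear changes preserve the vanishing of both $k$ and $\Delta$.
\item The condition $D\varphi\neq0$ in 3.6(I) is neither necessary nor
sufficient when $c\neq0$. For $\eta=\rho=c=1$, the choice $\varphi=0$ gives
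$W=-z_2\ex^{-z_1}$, and $\varphi=\ex^{-z_1}$ gives $W=0$.
\item In 3.5(II) one needs $r\neq0$, as the proof in \cite{CS} assumes.
Otherwise $\omega_1=0$.
\item In 3.6(II) one needs the last sentence of Theorem \ref{thm1}. For
$\delta=-1$, $\gamma=\mu=\eta=1$, $r=m=0$ and $\ell=\sqrt{z_1^2}$ on $z_1>0$,
one has $\ell'\neq0$ but $\omega_2=z_2\,\omega_1$.
\end{enumerate}
\end{rem}

\subsection{Examples}

\begin{example}
In class \textbf{(a)}, take $h=I+h_0$ in Theorem \ref{thm1}, with $h_0$
constant, so that $g=z_1$. For $\lambda=0$ and $h_0=-\ip qq$ we get
\[
z_t=z_3+\bigl(\tfrac32\kappa z^2+3kz\bigr)z_1,
\]
which contains the KdV and modified KdV equations. For $\lambda=h_0=\delta=1$ we
get $u_t=(1+\ip XX)z_1+I\,Du$. The choice $p=(0,1,1)$, $q=(0,1,0)$ gives the
Camassa--Holm equation $u_t+z\,Du+2z_1u=0$. The choice $p=(0,0,1)$, $q=(1,0,0)$
gives the modified Camassa--Holm equation
$u_t=\frac12D\bigl((z^2-z_1^2)u\bigr)$.
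\end{example}

\begin{example}\label{ex:new}
Take $\eta=\rho=1$ and $c=0$ in Theorem \ref{thm2}(III). For every real $m$ and
every nonconstant $\varphi(z,z_1)$, the equation
\[
z_{2t}=D^2\varphi-D\bigl((z_2+m)\varphi\bigr)
\]
describes \textbf{pss} with $\omega_1=\omega_3=dx-\varphi\,dt$ and
$\omega_2=-(z_2+m)\,\omega_1-D\varphi\,dt$.
\end{example}

\section{Proof of the main results}\label{sec4}

\subsection{Preliminary lemmas}

\begin{lem}\label{lem:order}
Let $V$ be a vector-valued function of finitely many $z_i$.
\begin{enumerate}
\item[\textup{(1)}] If $DV$ is a function of $V,z_0,\dots,z_j$, then $V$ has
order at most $j-1$. For $j=0$ this means that $V$ is constant.
\item[\textup{(2)}] Let $M,N$ be commuting constant matrices. Then $DV=(uM+N)V$
if and only if $V=\ex^{-\lambda z_1M}V_0$, with $V_0$ constant and
$\nu MV_0=NV_0=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $V$ has order at most $i$, with $i\geq j$, then so does $DV$. Hence
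$\partial V/\partial z_i=\partial(DV)/\partial z_{i+1}=0$, and we descend on
$i$.

(2) In terms of $V_0=\ex^{\lambda z_1M}V$, the equation is
$DV_0=(\nu zM+N)V_0$. By (1), $V_0$ is constant, so the right-hand side vanishes
for all $z$. The converse is clear.
\end{proof}

\begin{lem}\label{lem:red}
Under \textbf{(i-ii)}, the equation $u_t=F$ is equivalent to \eqref{str} if and
only if $X$ has the form \eqref{X} and
\begin{equation}\label{char}
\nabla T=F\,p .
\end{equation}
In that case $T$ has order at most $2$.
\end{lem}

\begin{proof}
By \textbf{(i-ii)}, $X=zP+z_2Q+q$ with $P,Q,q$ constant and $P_1=Q_1=0$. So
\eqref{zcr} is the system $z_tP+z_{2t}Q=\nabla T$. For fixed $z_0,z_1,\dots$,
its solutions $(z_t,z_{2t})$ must form the line $\nu z_t-\lambda z_{2t}=F$. This
happens exactly when $P=\nu p$ and $Q=-\lambda p$ for some $p\neq0$, and
$\nabla T=Fp$. The last claim is Lemma \ref{lem:order}(1) applied to
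$DT=[X,T]+Fp$.
\end{proof}

Conversely, if $T$ has order at most $2$ and $\nabla T=Fp$, then $F$ has the
form $Az_3+B$. So it remains to solve \eqref{char} for $T$ and $F$, and to decide
when $W\neq0$.

Substituting $c_1z+c_0$ for $z$ replaces $(p,q)$ by $(c_1p,\,q+\nu c_0p)$.
Rescaling $t$ multiplies $T$ by an arbitrary nonzero constant. Rescaling $x$ does
the same to $q$; it also rescales $p$ and, in class \textbf{(a)}, $\lambda$.

When $\kappa\neq0$, the vectors $p,e_1,p^*$ form an orthogonal basis, with
squares $\kappa,-\delta,-\delta\kappa$. By \eqref{id},
\begin{equation}\label{br}
[e_1,p]=p^*,\qquad [e_1,p^*]=\delta p,\qquad [p,p^*]=\kappa e_1 .
\end{equation}
Writing $q=mp+\eta e_1-rp^*$, we then have
\begin{equation}\label{Xk}
X=v\,p+\eta\,e_1-r\,p^*,\qquad \Delta=-\delta\kappa\,(\eta^2+\kappa r^2),
\end{equation}
and in class \textbf{(a)} a translation of $z$ makes $m=0$.

\subsection{Proof of Theorem \ref{thm1}}

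Put $n=[p,q]=[p,X]$. By \eqref{id}, $\delta\det(p,X,n)=\ip nn=\Delta\neq0$. So
$X,n,p$ is a basis at every point, and
\[
\nabla X=(Du)\,p,\qquad \nabla p=n,\qquad \nabla n=\ip pX\,X-\ip XX\,p .
\]
Write $T=hX-gn+wp$, where $h,g,w$ have order at most $2$. Then
\[
\nabla T=\bigl(Dh-\ip pX\,g\bigr)X+(w-Dg)\,n+\bigl(Dw+\ip XX\,g+h\,Du\bigr)p .
\]
Hence \eqref{char} holds if and only if $w=Dg$, the formulas \eqref{main} hold,
and
\begin{equation}\label{key}
Dh=\ip pX\,g=(\kappa\nu z+k-\kappa\lambda z_2)\,g .
\end{equation}
Since $Dg$ and $Dh$ have order at most $2$, Lemma \ref{lem:order}(1) shows that
$g$ and $h$ depend only on $z$ and $z_1$. Comparing coefficients of $z_2$ turns
\eqref{key} into $h_{z_1}=-\kappa\lambda g$ and $z_1h_z=(\kappa\nu z+k)g$, that
is,
\[
z_1\,dh=g\,dI .
\]
This implies $dh\wedge dI=0$. Where $dI\neq0$, its general solution is therefore
$h=h(I)$, $g=z_1h'(I)$.

\medskip
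It remains to examine $W$. We have $n=(n_1,-\eta p_3,-\delta\eta p_2)$ with
$n_1=p_3q_2-p_2q_3$, so
\[
W=\eta p_2\,Dg+(n_1p_2\,u+C)\,g,\qquad
C:=\eta^2p_3+n_1q_2=\delta\bigl(kq_3-\ip qq\,p_3\bigr).
\]
If $h'=0$, then $W=0$. Suppose now that $h'\neq0$ and $W=0$. We show that
$\nu=p_3=q_2=0$.

If $\eta p_2=0$, then $n_1p_2=C=0$. For $p_2\neq0$ this gives $\eta=n_1=0$. For
$p_2=0$ it gives $\eta=q_2=0$, because then $C=p_3(\eta^2+q_2^2)$. In both cases
$n=0$, which is impossible.

So $\eta p_2\neq0$, and Lemma \ref{lem:order}(2) shows that $C=0$ and that $g$ is
a nonzero constant times $\ex^{\lambda n_1z_1/\eta}$. Then $h'(I)=g/z_1$ is a
nonconstant function of $z_1$ alone. This forces $I_z=0$, that is,
$\kappa\nu=k=0$. Now $\kappa\ip qq=\Delta\neq0$ and $p_3\ip qq=-\delta C=0$. Hence
$\nu=p_3=0$, and $k=0$ gives $q_2=0$.

Finally, if $\nu=p_3=q_2=0$, then $f_{31}$ is constant and the third structure
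equation gives $W=\delta\,Df_{32}$. \qed

\subsection{Proof of Corollary \ref{cor}}

(I) If $\kappa=0$, then $\delta=1$, $p=p_2(0,1,\pm1)$ and
$k=\pm p_2(q_3\mp q_2)\neq0$. Rescale $z$ so that $k=\pm1$. In class
\textbf{(a)}, also translate $z$ so that $\ip qq=0$. With $m=\pm\ip qq$ we get
\[
I=\pm z,\qquad \ip XX=\pm(2u+m),\qquad n=-e_1\mp\eta p .
\]
Write $-h(z)$ in place of $h(I)$. Then $g=\mp Dh$, and \eqref{main} becomes (I).

(II) If $\kappa\neq0$, then \eqref{br} and \eqref{Xk} give
\[
n=-\eta p^*-re_1/\gamma,\qquad \ip XX=(v^2-\delta E)/\gamma,\qquad
\Delta=-\delta E/\gamma^2,
\]
and \eqref{key} reads $Dh=vg/\gamma$. Moreover $2\gamma I$ equals
$z^2-\lambda z_1^2$ in class \textbf{(a)} and $z_1^2+2mz$ in class \textbf{(b)}.
Substituting in \eqref{main} gives (II). \qed

\subsection{Proof of Theorem \ref{thm2}}

\subsubsection{Case $\kappa=0$}

Here $\delta=1$, $p$ is a multiple of $(0,1,\pm1)$, and $\Delta=-k^2=0$ gives
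$q_3=\pm q_2$. After a linear change, $X=(\mp a,v,\pm v)$ with $a\in\{0,1\}$.
Write
\[
\omega_1=\mp(a\,dx-\beta\,dt),\qquad \omega_2=v\,dx+\psi\,dt,\qquad
\omega_3=\pm(\omega_2-s\,dt),
\]
with unknown functions $\beta,\psi,s$. Then $W=\mp(a\psi+\beta v)$, and
\eqref{char} is equivalent to
\[
Ds=as,\qquad D\beta=sv,\qquad F=D\psi+a(\psi-s)+\beta v .
\]
By Lemma \ref{lem:order}(1), the first equation says that $s$ is constant and
$as=0$. The second becomes $D(\beta+\lambda sz_1)=s(\nu z+m)$, which says that
$\beta+\lambda sz_1$ is a constant $b$ and $\nu s=ms=0$. Thus $s\neq0$ only in
class \textbf{(b)}, where $\lambda=-1$, and so $\beta=b+sz_1$. This is (I).

\subsubsection{Case $\kappa\neq0$}

Take $X$ as in \eqref{Xk}, so that $\eta^2+\kappa r^2=0$, and write
$T=\psi p+\tau e_1+\phi p^*$. By \eqref{br}, equation \eqref{char} is equivalent
to
\begin{equation}\label{sys}
D\tau=\kappa(v\phi+r\psi),\qquad D\phi=\eta\psi-v\tau,\qquad
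F=D\psi-\delta(\eta\phi+r\tau).
\end{equation}
Using the second of these equations,
\begin{equation}\label{Wk}
W=p_2\,D\phi+p_3(\eta\phi+r\tau).
\end{equation}

\emph{Suppose that $\eta=0$.} Then $r=0$, $F=D\psi$ and $W=p_2D\phi$. So
$W\neq0$ requires $p_2\neq0$ and $\phi\neq0$. Rescale $z$ so that
$p=(0,1,\rho)$; then $p^*=(0,\rho,\delta)$ and $\kappa=\rho^2-\delta$. The first
two equations of \eqref{sys} are
\[
D\begin{pmatrix}\tau\\ \phi\end{pmatrix}
=(u+m)\,M\begin{pmatrix}\tau\\ \phi\end{pmatrix},\qquad
M=\begin{pmatrix}0&\kappa\\-1&0\end{pmatrix}.
\]
As $M$ is invertible, Lemma \ref{lem:order}(2) shows that nonzero solutions exist
only for $\nu=m=0$, and that they are $\ex^{z_1M}V_0$. In other words,
$\phi=\phi(z_1)$, $\tau=-\phi'$ and $\phi''=-\kappa\phi$. For each of them
$W=z_2\phi'\neq0$. This is (II).

\medskip
\emph{Suppose that $\eta\neq0$.} Then $r\neq0$, and we rescale $z$ so that
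$r=\eta$. Thus $\kappa=-1$, which forces $\delta=1$ and
$p=-(0,\rho,\pm\sqrt{\rho^2-1})$ with $\rho^2\geq1$. We replace the first
equation of \eqref{sys} by the sum of the first two,
\[
D(\tau+\phi)=-v\,(\tau+\phi).
\]
By Lemma \ref{lem:order}(2), its solutions are
$\tau+\phi=-c\,\eta^{-1}\ex^{-z_1}$ with $\nu c=mc=0$; here we use again that
$\lambda=-1$ when $\nu=0$. Put $\tau=-\eta\varphi$, so that $\phi=\eta\theta$.
The other two equations of \eqref{sys} become
\[
\psi=D\theta-v\varphi=D\varphi-v\theta,\qquad
F=D^2\theta-D(v\varphi)+c\,\ex^{-z_1}.
\]
By Lemma \ref{lem:order}(1), $T$ has order at most $2$ exactly when
$\varphi=\varphi(z,z_1)$. The components of $X$ and $T$ are now those displayed
in (III), and \eqref{Wk} reads
\[
W=-\eta\rho\,D\theta\pm c\sqrt{\rho^2-1}\;\ex^{-z_1}.
\]
If $W=0$, then $\theta=\theta(z)$ by Lemma \ref{lem:order}(1), so
$D\theta=z_1\theta'(z)$. Since $z_1$ and $\ex^{-z_1}$ are linearly independent,
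both terms of $W$ must vanish. Hence $W\neq0$ if and only if $\theta$ is not
constant or $c(\rho^2-1)\neq0$. This is (III). \qed

\end{document}
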